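\documentclass[twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ev}[1]{\left\langle#1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Ballistic bounds on transient full counting statistics and transport
coefficients at arbitrary coupling to non-Markovian baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At finite times the fluctuation-dissipation relations for heat acquire a
deviation term. Cerrillo, Buser and Brandes identified it with the statistics
of a single energy measurement, which must be computed for each junction. We
bound this term, and the heat statistics itself, by functions of the bath
temperatures alone. For any finite-level system between two bosonic baths with
regular spectral densities, the cumulant generating function lies between zero
and that of a perfectly transmitting channel, up to corrections sublinear in
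time. The coupling strength and the bias are arbitrary, and relaxation to a
steady state is not assumed. The result extends Pendry's limit on the mean heat
flow to large fluctuations. We also bound the generating function from below by
the nonlinear response of the mean heat, which gives an inequality between
noise and conductance that contains no deviation term.
\end{abstract}

\maketitle

\section{Introduction}

The heat exchanged through a small quantum system is a random variable, whose
distribution is the subject of full counting statistics (FCS) \cite{EHM}. In
the steady state the fluctuation theorem ties its cumulants to response
coefficients of all orders \cite{SU,AGMT}. Cerrillo, Buser and Brandes
\cite{CBB} found a counterpart of these relations for finite times and any
coupling. It involves a second generating function, that of a single energy
measurement, which plays the role of a deviation term. Their relation is exact,
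but it does not say how large the deviation can be. They obtained its size for
a two-level junction from a hierarchy of equations of motion.

Little is known about these generating functions for a general interacting
junction. Their long-time limit has been constructed rigorously at weak
coupling \cite{DeRoeck,BBJPP}, and its symmetries hold more widely whenever it
exists \cite{AGMT,BPP}. At strong coupling there are formulas for quadratic
models \cite{SD,PGC} and conformal field theories \cite{BD}, the
non-interacting blip approximation \cite{NS,ADM}, and simulations
\cite{CBB,Popovic}.

Inequalities offer information that does not require a solution. Pendry's
entropy argument limits the mean heat current in one channel \cite{Pendry}.
Mean energy flows have also been bounded for anharmonic junctions \cite{TS} and
conformal interfaces \cite{MPR}. For coherent conductors, scattering theory
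gives bounds on the noise \cite{Tesser} and on large deviations \cite{BS}, as
well as bounds on the noise by the thermoelectric response \cite{Blasi}.
Dechant and Sasa \cite{DS} related fluctuations and response of classical
processes through a relative entropy, and related bounds exist for the output
fields of open quantum systems \cite{GuLiu}. To our knowledge, no
junction-independent bound on the full heat statistics has been given for
interacting systems at arbitrary coupling to non-Markovian baths.

Here we prove such a bound for the model of Ref.~\cite{CBB} with two bosonic
baths. Both generating functions lie between zero and their ballistic values,
up to terms that grow more slowly than time. The identity of Ref.~\cite{CBB}
thereby becomes a two-sided constraint in which the leading term depends only
on the temperatures. We also derive a fluctuation-response inequality that
holds at any bias and is saturated by the ballistic channel.

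We begin with the model and the ballistic reference. We then state the bounds,
apply them to the mean heat, the tails of the distribution and the conductance,
and describe the method. The complete derivations are in the Appendices.

\section{Steady state statistics of a ballistic channel}

We set $\hbar=k_B=1$. A system with $d<\infty$ levels is coupled to two bosonic
baths $\nu\in\{L,R\}$,
\begin{equation}
H=H_S+\sum_\nu\left(V_\nu\otimes B_\nu+H_\nu\right).
\label{H}
\end{equation}
Here $H_S$ and $V_\nu$ are arbitrary Hermitian matrices,
$H_\nu=\sum_k\omega_{\nu k}a^\dagger_{\nu k}a_{\nu k}$, and
$B_\nu=\sum_k\gamma_{\nu k}(a_{\nu k}+a^\dagger_{\nu k})$. The initial state is
the product of a system state $\rho$ and Gibbs states at temperatures
$T_\nu=1/\beta_\nu>0$. The bias is $A=\beta_R-\beta_L$.

In the continuum limit we take spectral densities
$\sum_k\gamma_{\nu k}^2\delta(\omega-\omega_{\nu k})$ of the form
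\begin{equation}
\mathcal J_\nu(\omega)=\frac{\omega}{2\pi}
\left(\int dx\,g_\nu(x)e^{-i\omega x}\right)^2 .
\label{J}
\end{equation}
We assume throughout that $g_\nu$ is real and even, is analytic in a strip
$|\im x|<r/2$ with $r>0$, and is $O(1/(1+|x|^2))$ on closed substrips. The
Ohmic density $(\lambda/\omega_c)\omega e^{-\omega/\omega_c}$ of
Ref.~\cite{CBB} has a Lorentzian $g$ and $r=1/\omega_c$. An Ohmic density with
Gaussian cutoff has $r=\infty$. The size of $g_\nu$ is unrestricted.

Let $Q_\nu$ be the difference between measurements of $H_\nu$ at times $t$ and
$0$, and let $\bar Q_\nu$ be its mean. We use a real counting field $s$, equal
to $i\chi$ in Ref.~\cite{CBB}. The cumulant generating function (CGF) is
\begin{equation}
G(s,\beta_R,t)=\ln\ev{e^{sQ_R}}=\ln\ev{e^{sH_R(t)}e^{-sH_R}} .
\label{G}
\end{equation}
For a perfectly transmitting channel $G/t$ tends to \cite{SD,BD}
\begin{equation}
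F(s)=\frac{\pi}{12}\left[\frac1{\beta_L-s}+\frac1{\beta_R+s}
-\frac1{\beta_L}-\frac1{\beta_R}\right]
\label{F}
\end{equation}
on the interval $-\beta_R<s<\beta_L$. This function has the sign of $s(s+A)$
and obeys $F(s)=F(-s-A)$. It gives the ballistic current
$I_b=\pi(T_L^2-T_R^2)/12$ and the conductance quantum $\kappa_Q(T)=\pi T/6$.

A harmonic junction with transmission $\mathcal T(\omega)$ has the steady state
CGF \cite{SD}
\begin{equation}
-\int_0^\infty\frac{d\omega}{2\pi}
\ln\left[1-\mathcal T(\omega)\,\zeta(\omega)\right],
\label{harm}
\end{equation}
where $\zeta=n_L(1+n_R)(e^{s\omega}-1)(1-e^{-(s+A)\omega})$ and $n_\nu$ is the
Bose function. This moves monotonically from $0$ to $F(s)$ as $\mathcal T$
increases from $0$ to $1$. We show next that interactions cannot take a
junction outside this range.

\section{Bounds for transient generating functions}

The symbol $O(\cdot)$ refers to $t\to\infty$. Its constants may depend on the
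junction, the baths and $s$.

Let $r\ge\beta_L$ and $-\beta_R<s<\beta_L$. Our main result is the pair of
inequalities
\begin{align}
G(s,\beta_R,t)&\le t\max\{0,F(s)\}+\mathcal E(t),\label{up}\\
G(s,\beta_R,t)&\ge t\min\{0,F(s)\}-O(\sqrt{t\ln t}).\label{low}
\end{align}
Equation~\eqref{up} holds for every $\rho$ and every $t>0$.
Equation~\eqref{low} holds for every $\rho$ if $|s|\le|s+A|$, and for every
$\rho$ of full rank otherwise. They are proved in Appendices \ref{ApUp} and
\ref{ApLow}.

The correction in the upper bound is explicit:
\begin{align}
\mathcal E(t)={}&\ln4d+\beta_L\Delta_S
+2\beta_L^2\sum_\nu\|V_\nu\|^2\sup_uM_\nu(u)\nonumber\\
&+\sum_\nu\|V_\nu\|^2\!\int\! du\,
\big[2\min(|u|,t)+4\beta_L\big]M_\nu(u).
\label{E}
\end{align}
Here $\Delta_S$ is the width of the spectrum of $H_S$. The envelope $M_\nu(u)$
is the maximum of $|C_\nu(u-iy)|$ over $-y_*\le y\le\beta_\nu+y_*$, where
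$C_\nu$ is the free bath correlation function and $y_*=\max\{s,\beta_L/2\}$.
Our assumptions give $M_\nu(u)=O(u^{-2})$, so that $\mathcal E=O(\ln t)$. If
$|u|M_\nu(u)$ is integrable, as for the Gaussian cutoff, then $\mathcal E$ is
bounded.

The deviation term of Ref.~\cite{CBB} is
$G_S=\ln\langle e^{sH_R(t)}\rangle-\ln\langle e^{sH_R}\rangle$, and the
identity found there reads
\begin{equation}
G_S(s,\beta_R,t)=G(s,\beta_R-s,t).
\label{CBBid}
\end{equation}
We apply Eqs.~\eqref{up} and \eqref{low} with $\beta_R$ replaced by
$\beta_R-s$. For all $s<\min\{\beta_L,\beta_R\}$ this gives
\begin{align}
t\min\{0,F_S\}-O(\sqrt{t\ln t})&\le G_S\nonumber\\
&\le t\max\{0,F_S\}+\mathcal E(t),
\label{GS}
\end{align}
with $\mathcal E$ evaluated at the shifted temperature and
\begin{equation}
F_S(s)=\frac{\pi s}{12}
\left[\frac{T_L^2}{1-sT_L}-\frac{T_R^2}{1-sT_R}\right].
\end{equation}
Full rank of $\rho$ is assumed only for the lower bound with $|s|>|A|$. Thus
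the part of the deviation that is extensive in time has the sign of $sA$, and
its rate is at most $|F_S(s)|$.

At equal temperatures $F_S$ vanishes identically. For $\rho$ of full rank,
Appendix \ref{ApLow} then gives the sharper statement
\begin{equation}
-O(1)\le G_S\le\mathcal E(t).
\label{GSeq}
\end{equation}
In this case strong coupling and memory affect only a term that grows at most
logarithmically.

Our second result compares the fluctuations of a junction with its own
response. Let $\bar Q_R(T')$ be the mean heat when the baths are prepared at
any other pair of temperatures $T'=(T_L',T_R')$. For every $r>0$, every $\rho$
and $-\beta_R<s<r$,
\begin{equation}
G\ge s\,\bar Q_R(T')
-\frac{\pi t}{12}\sum_\nu\frac{(T_\nu'-T_\nu)^2}{T_\nu}-O(\sqrt t).
\label{FRI}
\end{equation}
This has the structure of the classical inequality of Ref.~\cite{DS}, with a
relative entropy cost that is independent of the junction and of the spectral
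densities. The proof, in Appendix \ref{ApFRI}, also allows a time-dependent
$H_S$.

\section{Applications}

At first order in $s$ we recover Pendry's limit \cite{Pendry} and the second
law, with a finite-time error. For every $r>0$ and every $\rho$,
\begin{equation}
\min\{0,I_b\}-\epsilon_t\le\frac{\bar Q_R}{t}\le\max\{0,I_b\}+\epsilon_t,
\label{mean}
\end{equation}
where $\epsilon_t=O(\sqrt{\ln t/t})$. This is shown at the end of Appendix
\ref{ApUp}.

The full bound also tells how rarely a single run exceeds that limit. Let
$r\ge\beta_L$, $T_L\ge T_R$ and $q>I_b$. The maximum in the ballistic rate
function $\mathcal I(q)=\max_s[sq-F(s)]$ is then attained at some $s>0$, where
$F(s)>0$. Markov's inequality and Eq.~\eqref{up} give
\begin{equation}
\operatorname{Prob}(Q_R\ge qt)\le e^{-t\mathcal I(q)+\mathcal E(t)} .
\end{equation}
The same bound holds for $\operatorname{Prob}(Q_R\le qt)$ when $q<-I_b$, since
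the maximum then lies at $s<-A$. On the exponential scale, no finite-level
junction has heavier tails than the ballistic channel.

We turn to the transport coefficients
$J_m^n=\partial_s^n\partial_{\beta_R}^mG|_{s=0}$. Define the time-averaged
conductances
\begin{equation}
\bar\kappa_L=\frac1t\frac{\partial\bar Q_R}{\partial T_L},\qquad
\bar\kappa_R=-\frac1t\frac{\partial\bar Q_R}{\partial T_R}
=\frac{\beta_R^2J_1^1}{t}.
\end{equation}
The second order of Eq.~\eqref{CBBid} is the transient Kubo formula
$2tT_R^2\bar\kappa_R=J_0^2-\partial_s^2G_S|_{s=0}$ of Ref.~\cite{CBB}. It
constrains the conductance only when the deviation is known. The second order
of our response inequality (Appendix \ref{ApFRI}) is
\begin{align}
\Bigg[\sum_\nu\frac{T_\nu^2\bar\kappa_\nu^2}{\kappa_Q(T_\nu)}\Bigg]^{1/2}
\le{}&\big[1+O(t^{-1/2})\big]\sqrt{\frac{J_0^2}{t}}\nonumber\\
&+O(t^{-1/2}).
\label{Kubo}
\end{align}
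The noise alone therefore limits both differential conductances, at any bias.
The ballistic channel has $\bar\kappa_\nu\to\kappa_Q(T_\nu)$ and
$J_0^2/t\to\pi(T_L^3+T_R^3)/6$, so it gives equality for all temperatures.

As an example, take the spin-boson junction of Ref.~\cite{CBB}. The condition
$r\ge\beta_L$ becomes $\omega_c\le T_L$. It is met by the values
$\omega_c=3\omega_0$ and $T_L=10\omega_0$ used there for the transient
conductance, and the bounds then hold for every reorganization energy
$\lambda$. The condition cannot be relaxed for this family. For $H_S=0$ and
$V_\nu=\sigma_z$ the modes are merely displaced, and
\begin{equation}
G=\int_{-\infty}^\infty d\omega\,
\frac{\mathcal J_R(\omega)(e^{s\omega}-1)}{1-e^{-\beta_R\omega}}\,
\frac{4\sin^2(\omega t/2)}{\omega^2},
\end{equation}
with $\mathcal J_R$ extended as an odd function. This is infinite for
$s>1/\omega_c$, an instance of the heavy tails studied in Ref.~\cite{BPR}. If
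$\omega_c>T_L$, some of these $s$ have finite $F(s)$.

\section{Method of comparison}

Both arguments regard a bath as a field that moves past the system at unit
speed. During a time $t$ the system meets a stretch of length about $t$.

For the upper bound we close this stretch into a ring of circumference $t$.
The correlation function then changes appreciably only between the beginning
and the end of the time interval, at the cost $\mathcal E(t)$. On the ring the
generating function is a trace of two Gibbs factors and two propagators.
H\"older's inequality removes the propagators and leaves free partition
functions. Energy conservation allows a common shift of the two counting
fields \cite{AGMT,BPP}. We choose it so that H\"older's inequality is saturated
either by leaving the rings alone or by swapping them. These two cases produce
$0$ and $F(s)$.

For the lower bounds we use a variational principle. The trial state has the
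temperatures $T'$ on the relevant stretch and the original temperatures
elsewhere. It is a temperature profile state of the kind studied in
Ref.~\cite{GLM}, and its relative entropy is known exactly.

The arguments are unchanged if each side consists of $N$ independent baths at
a common temperature, each with its own coupling operator. Then $F$, $F_S$,
$I_b$, $\kappa_Q$ and the sum in Eq.~\eqref{FRI} are multiplied by $N$, and
$\ln4d$ becomes $\ln4^Nd$.

\section{Conclusions}

To leading order in time, the heat statistics of a finite-level junction is
confined between those of an insulator and of a ballistic channel. The same
holds for the deviation from the transient fluctuation-dissipation relations.
In addition, the noise bounds the differential conductances far from
equilibrium.

These statements have limits. The corrections grow with the coupling, so the
bounds become informative later for strongly coupled junctions. A bound on a
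generating function does not bound each higher cumulant by its ballistic value.
The value $0$ is attained by a decoupled system, and $F$ by Eq.~\eqref{harm} at
full transmission, so no narrower range covers both finite-level and harmonic
junctions. We have not proved that finite-level junctions alone come
arbitrarily close to $F$.

\appendix

\section{Expansion in the bath correlation function\label{ApExp}}

We omit the bath index where possible. With $\mathcal J$ odd and
$S(\omega)=\mathcal J(\omega)/(1-e^{-\beta\omega})$, the correlation function is
$C(z)=\ev{B(z)B(0)}=\int d\omega\,S(\omega)e^{-i\omega z}$. For
$-\beta<\im z<0$ define
\begin{equation}
K_T(z)=\int\frac{d\omega}{2\pi}\frac{\omega\,e^{-i\omega z}}{1-e^{-\beta\omega}}
=-\frac{\pi T^2}{2\sinh^2\pi Tz}.
\end{equation}
The convolution $h=g*g$ is analytic for $|\im x|<r$ and decays like $g$. By
Eq.~\eqref{J},
\begin{equation}
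C(u-iy)=\int du'\,h(u-u'-iy+iy_0)K_T(u'-iy_0)
\end{equation}
for any $y_0\in(0,\beta)$ with $|y-y_0|<r$. The last factor is bounded and
decays exponentially in $u'$. Hence $C(u-iy)$ is analytic for
$-r<y<\beta+r$. On closed substrips it is $O(1/(1+u^2))$, and by Cauchy's
estimate so is its derivative.

We count both baths. For $b=(b_L,b_R)$ put $a_\nu=\beta_\nu-b_\nu$,
$X=e^{-\sum_\nu a_\nu H_\nu}$, $Y=e^{-\sum_\nu b_\nu H_\nu}$ and $U=e^{-iHt}$.
Then
\begin{equation}
Z(b)\equiv\ev{e^{-\sum_\nu b_\nu Q_\nu}}
=\frac{\Tr[YU(\rho\otimes X)U^\dagger]}{\Tr[XY]},
\label{Z}
\end{equation}
and $G=\ln Z(0,-s)$. The Dyson expansion and Wick's theorem give the usual
influence functional,
\begin{equation}
Z=\Tr\Big[\mathrm T_\Gamma\,
e^{-\frac12\sum_\nu\iint_\Gamma dz\,dz'\,
V_\nu(z)\mathcal C_\nu(z,z')V_\nu(z')}\rho\Big].
\label{IF}
\end{equation}
The contour $\Gamma$ runs from $0$ to $t$ and back, $\mathrm T_\Gamma$ moves
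later points of $\Gamma$ to the left, and $V(z)=e^{iH_Sz}Ve^{-iH_Sz}$. The
kernel $\mathcal C_\nu$ is symmetric. For $z$ later than $z'$ it equals
$C_\nu(z-z')$ if both points are on one branch, and $C_\nu(z-z'-ib_\nu)$
otherwise.

The $n$th term of Eq.~\eqref{IF} is at most
$(2t^2\sum_\nu\|V_\nu\|^2\sup|\mathcal C_\nu|)^n/n!$. The series thus converges
absolutely and is continuous under uniform convergence of the kernel, which
defines the continuum limit. For imaginary $b$ it is a characteristic function.
Since it is analytic for $-r<\operatorname{Re}b_\nu<\beta_\nu+r$, the
exponential moments exist in that range and are given by the same series.

We compare kernels by an expansion of the type used in Ref.~\cite{MSHP}. Write
$\mathcal C=\mathcal C^0+\mathcal R$. Under $\mathrm T_\Gamma$ the exponential
factorizes, and we expand only the factor containing $\mathcal R$. The $k$th
term is $(-1/2)^k/k!$ times an integral of $k$ kernels $\mathcal R$, multiplied
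by Eq.~\eqref{IF} for $\mathcal C^0$ with $2k$ operators $V_\nu(z)$ inserted.
Suppose that each such expression is bounded by $\mathcal N$ times the product
of the norms $\|V_\nu\|$ of its insertions. Summing over $k$ gives
\begin{gather}
|Z|\le\mathcal Ne^{\varepsilon},\qquad
|Z-Z^0|\le\mathcal N(e^{\varepsilon}-1),\label{ins}\\
\varepsilon=\frac12\sum_\nu\|V_\nu\|^2
\iint_\Gamma|\mathcal R_\nu(z,z')|\,|dz|\,|dz'|,\nonumber
\end{gather}
where $Z^0$ is the term $k=0$.

We also need the mean heat, $\bar Q_\nu=\ev{H_\nu(t)-H_\nu}$, for independent
centered Gaussian bath states that need not be stationary. Let
$C_\nu(\tau,\tau')$ be the free two-point function of $B_\nu$. Let
$\Phi_\nu(\tau,\tau')$ be the two-point function of $V_\nu$ under the full
evolution, so that $|\Phi_\nu|\le\|V_\nu\|^2$. We have
$i[H,H_\nu]=-V_\nu\dot B_\nu$ with $\dot B_\nu=i[H_\nu,B_\nu]$. Contracting
$\dot B_\nu$ or $B_\nu$ with one vertex of either branch gives (cf.\
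Ref.~\cite{KT})
\begin{align}
\bar Q_\nu&=-2\im\int_0^t\!d\tau\!\int_0^\tau\!d\tau'\,
\partial_\tau C_\nu(\tau,\tau')\Phi_\nu(\tau,\tau'),\label{Qbar}\\
\ev{V_\nu B_\nu}_t&=2\im\int_0^t d\tau'\,C_\nu(t,\tau')\Phi_\nu(t,\tau').
\end{align}
For thermal baths, conservation of $\ev H$ therefore implies
\begin{equation}
|\bar Q_L+\bar Q_R|\le\Delta_S+\sum_\nu\|V_\nu\|^2\int du\,|C_\nu(u)| .
\label{cons}
\end{equation}

\section{Upper bound from a ring of circumference $t$\label{ApUp}}

The case $s=0$ is trivial, so let $s\ne0$.

\emph{Choice of counting fields.} Put $w=|s|/(|s|+|s+A|)\in(0,1]$. If
$s(s+A)\le0$, then $w=-s/A$, and we set
$\beta^\sharp=\beta^\flat=(\beta_L,\beta_R)$. If $s(s+A)>0$, then
$w=s/(2s+A)$, and we set
\begin{equation}
\beta^\sharp=(\beta_L-s,\beta_R+s),\quad\beta^\flat=(\beta_R+s,\beta_L-s).
\end{equation}
All entries are positive. Define $a'=(1-w)\beta^\sharp$ and $b'=w\beta^\flat$.
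In both cases substitution shows that
\begin{gather}
a'_\nu+b'_\nu=\beta_\nu,\qquad b'_L-b'_R=s,\label{split}\\
\frac\pi{12}\sum_\nu\Big(\frac1{\beta^\sharp_\nu}-\frac1{\beta_\nu}\Big)
=\max\{0,F(s)\}.\label{Fplus}
\end{gather}
Thus $b'=(0,-s)+(c,c)$ with $c=b'_L\in(0,\beta_L]$.

\emph{Deformation of the contour.} Consider Eq.~\eqref{IF} with $b=(0,-s)$.
Replace the forward branch by the path
$0\to ic/2\to t+ic/2\to t$, and the backward branch by its complex conjugate,
traversed in reverse. For vertices in the rectangles swept out, the arguments
$u-iy$ of $C_\nu$ have $|y|\le c/2$ within one branch, and
$b_\nu\le y\le b_\nu'$ between branches. These values lie in the range that
defines $M_\nu$. That range is inside the domain of analyticity, because
$y_*<\beta_L\le r$. Each term of the series is a nested integral of a
holomorphic function, so its value does not change. Between the two horizontal
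segments the kernel is now $C_\nu(x-x'-ib'_\nu)$, where $x$ and $x'$ are the
real parts of the vertices.

\emph{The ring.} Let $\omega_k=(2k+1)\pi/t$. Poisson summation gives, for
$-\beta\le\im z\le0$,
\begin{equation}
C^0(z)\equiv\sum_{m\in\mathbb Z}(-1)^mC(z+mt)
=\frac{2\pi}t\sum_{k\in\mathbb Z}S(\omega_k)e^{-i\omega_kz}.
\end{equation}
Both sums converge absolutely. This is the thermal correlation function of a
bath with modes $\omega_k$, $k\ge0$, and couplings
$\gamma_k^2=2\pi\mathcal J(\omega_k)/t$. We call this bath the ring. When both
points are on horizontal segments, let $\mathcal C^0$ be $\mathcal C$ with $C$
replaced by $C^0$. Otherwise let $\mathcal C^0=0$.

Reading Eqs.~\eqref{Z} and \eqref{IF} backwards, the expression for
$\mathcal C^0$ with insertions equals
\begin{equation}
\frac{\Tr[Y'U_1(\rho\otimes X')U_2^\dagger]}{\Tr[X'Y']},
\label{ringtr}
\end{equation}
where $X'$ and $Y'$ are built from $a'$, $b'$ and the ring Hamiltonians. Each
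$U_j$ is a product of unitary propagators of system and rings, inserted
matrices $V_\nu$, and factors $e^{\pm yH_S}$ from the vertical segments. On
each branch the latter have total length $c/2$ for either sign. Hence
$\|U_1\|\|U_2\|\le e^{c\Delta_S}\prod\|V_\nu\|$.

\emph{H\"older's inequality.} In terms of Schatten norms, the modulus of the
numerator of Eq.~\eqref{ringtr} is at most
\begin{equation}
\|U_1\|\,\|U_2\|\,\|1\otimes Y'\|_{1/w}\,\|\rho\otimes X'\|_{1/(1-w)} .
\end{equation}
The system factors contribute at most $d$. Let $\psi(\beta)$ be the logarithm
of the partition function of one ring. It is the same function for both baths.
We have
\begin{align}
\ln\|Y'\|_{1/w}&=w\sum_\nu\psi(\beta_\nu^\flat),\nonumber\\
\ln\|X'\|_{1/(1-w)}&=(1-w)\sum_\nu\psi(\beta_\nu^\sharp),
\end{align}
also for $w=1$, when $X'=1$. Since $\beta^\flat$ is a permutation of
$\beta^\sharp$, Eq.~\eqref{ins} applies with
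\begin{equation}
\ln\mathcal N=\ln d+c\Delta_S
+\sum_\nu\big[\psi(\beta_\nu^\sharp)-\psi(\beta_\nu)\big].
\end{equation}
With $p=e^{-\pi\beta/t}$, Euler's product identity gives
\begin{equation}
\psi(\beta)=-\sum_{k\ge0}\ln(1-p^{2k+1})=\sum_{k\ge1}\ln(1+p^k).
\end{equation}
The last summand decreases with $k$, and its integral over $k\ge0$ is
$\pi t/12\beta$. So $0\le\pi t/12\beta-\psi(\beta)\le\ln2$. By
Eq.~\eqref{Fplus},
\begin{equation}
\ln\mathcal N\le t\max\{0,F(s)\}+\ln4d+c\Delta_S .
\label{N}
\end{equation}

\emph{The remainder.} On each of the four ordered pairs of horizontal segments,
$\iint|\mathcal R|$ is at most
\begin{equation}
\sum_{m\ne0}\iint_{[0,t]^2}M(x-x'+mt)=\int du\,\min(|u|,t)M(u).
\end{equation}
Here we used $\sum_m\max\{0,t-|u-mt|\}=t$. The vertical segments have total
length $2c$. Pairs with exactly one vertical point contribute at most
$4c\int M$ to $\frac12\iint|\mathcal R|$, and pairs with two contribute at most
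$2c^2\sup M$. Together with Eqs.~\eqref{ins} and \eqref{N} and $c\le\beta_L$,
this proves Eqs.~\eqref{up} and \eqref{E}.

\emph{The mean.} Apply the last three steps directly to $Z(b')$. No deformation
is needed, so any $r>0$ suffices, and
$\ln Z(b')\le t\max\{0,F(s)\}+O(\ln t)$ uniformly in $s$. Jensen's inequality
and Eq.~\eqref{split} give
$\ln Z(b')\ge s\bar Q_R-b'_L(\bar Q_L+\bar Q_R)$. By Eq.~\eqref{cons},
\begin{equation}
s\bar Q_R\le t\max\{0,F(s)\}+O(\ln t).
\end{equation}
Since $F(s)=sI_b+O(s^2)$, the choices $s=\pm\sqrt{\ln t/t}$ prove
Eq.~\eqref{mean}.

\section{Response inequality from a temperature profile\label{ApFRI}}

\emph{The trial state.} We now discretize each bath with
$\omega_k=2\pi k/\Lambda$, $k\ge1$, and let $\Lambda\to\infty$ at fixed $t$.
Define the periodic field
\begin{equation}
j(x)=\sum_{k\ge1}\sqrt{\omega_k/\Lambda}\,
\big(a_ke^{-i\omega_kx}+a_k^\dagger e^{i\omega_kx}\big).
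\end{equation}
The freely evolved coupling operator is
$B(\tau)=\int_{\mathbb R}dx\,g(x-\tau)j(x)$. Up to a constant, the bath
Hamiltonian is the integral over one period of
$\Theta=\frac12{:}j^2{:}-\pi/12\Lambda^2$. In the Gibbs state $\ev\Theta$ is
independent of $x$ and tends to $\pi T^2/12$.

We use the following standard result \cite{Segal,FH,GLM}. For smooth $f$ with
$f'>0$ and $f(x+\Lambda)=f(x)+\Lambda$, there is a unitary $W$ such that
\begin{align}
Wj(x)W^\dagger&=f'(x)\,j(f(x)),\label{jf}\\
W\Theta(x)W^\dagger&=f'(x)^2\,\Theta(f(x))-\frac{\{f,x\}}{24\pi},\label{Tf}
\end{align}
where $\{f,x\}=(f''/f')'-\frac12(f''/f')^2$.

Let $1\le\ell\le t$. Let $\vartheta(x)\in[0,1]$ be a smooth window that equals
$1$ on $I=[-\ell,t+\ell]$ and falls to zero with a fixed shape over a unit
distance on each side. With $\delta=T'-T$, take
$f'=1+\vartheta\delta/T$. At finite $\Lambda$ we extend $f'$ periodically and
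divide it by its mean, which is $1+O(1/\Lambda)$. If $\rho_\beta$ is the Gibbs
state, the trial state is $\sigma=W^\dagger\rho_\beta W$. By Eq.~\eqref{jf} it
is centered and Gaussian. The constants below are independent of $t$ and $\ell$
and locally uniform in $T'$.

The states $\sigma$ and $\rho_\beta$ have the same entropy. Their relative
entropy $D$ is therefore $\beta$ times their energy difference. Over one period
$\int(f'^2-1)=\int(f'-1)^2$, so Eq.~\eqref{Tf} gives, as $\Lambda\to\infty$,
\begin{align}
D&=\frac{\pi\delta^2}{12T}\int\vartheta^2
+\frac1{48\pi T}\int\Big(\frac{f''}{f'}\Big)^2\nonumber\\
&\le\frac{\pi\delta^2}{12T}\,[t+2\ell+O(1)].
\label{D}
\end{align}

\emph{Mean heat in the trial state.} In the state $\sigma$, $B(\tau)$ has the
statistics that $\int dx\,g(f^{-1}(x)-\tau)j(x)$ has in the Gibbs state. As
$\Lambda\to\infty$ these test functions and their derivatives converge in
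$L^1$. The two-point function and its $\tau$ derivative are Riemann sums, which
converge uniformly on $[0,t]^2$. The limit differs from the thermal function at
$T'$ by
\begin{equation}
\delta C(\tau,\tau')=\iint dx\,dy\,g(x-\tau)g(y-\tau')\,\delta K(x,y),
\end{equation}
where, with boundary values taken from below,
\begin{align}
\delta K&=f'(x)f'(y)K_T(f(x)-f(y))-K_{T'}(x-y)\nonumber\\
&=-\frac1{2\pi}\partial_x\partial_y
\ln\frac{\sinh\pi T(f(x)-f(y))}{\sinh\pi T'(x-y)}.
\label{dK}
\end{align}
Write $T(f(x)-f(y))=(x-y)[T'-v(x,y)\delta]$, where $v$ is the average of
$1-\vartheta$ between $x$ and $y$. The bracket lies between $T$ and $T'$. The
function $v$ is smooth, has uniformly bounded derivatives and vanishes on
$I\times I$. Hence $\delta K$ is smooth and vanishes on $I\times I$. Using the
second form in Eq.~\eqref{dK} for $|x-y|\le1$ and the first form otherwise,
\begin{equation}
|\delta K(x,y)|\le\mathrm{const}\,|\delta|\,e^{-\pi\min(T,T')|x-y|}.
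\end{equation}

Let $m(x)=1+\operatorname{dist}(x,[0,t])$. Then
$\int_0^t|g(x-\tau)|d\tau\le\mathrm{const}/m(x)$, and likewise for $g'$. Also
$1/m(y)\le(1+|x-y|)/m(x)$. Since $x$ or $y$ must lie outside $I$,
\begin{align}
\iint_{[0,t]^2}\big(|\delta C|+|\partial_\tau\delta C|\big)
&\le\mathrm{const}\,|\delta|\int_{x\notin I}\frac{dx}{m(x)^2}\nonumber\\
&\le\mathrm{const}\,|\delta|/\ell .
\end{align}

We make this construction for both baths, and now write
$|\delta|=|\delta_L|+|\delta_R|$. Apply the expansion leading to
Eq.~\eqref{ins} at $b=0$, with two fixed insertions of $V_\nu$. Unitarity allows
$\mathcal N=\|V_\nu\|^2$, so $\Phi_\nu$ differs from its value at $T'$ by
$O(|\delta|/\ell)$. In Eq.~\eqref{Qbar} the thermal kernel satisfies
$\iint|\partial_\tau C_\nu|=O(t)$. The mean heat in the trial state is therefore
\begin{equation}
\bar Q_\nu^\sigma=\bar Q_\nu(T')+O(|\delta|\,t/\ell).
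\label{Qsig}
\end{equation}

\emph{The variational inequality.} Let $P$ be positive and of trace class, let
$\mathcal K$ be bounded and Hermitian, and let $\varsigma$ be a state. The
Golden-Thompson inequality and the Gibbs variational principle give
\cite{Ruskai,Petz}
\begin{equation}
\ln\Tr[Pe^{\mathcal K}]\ge\Tr[\varsigma\mathcal K]
-\Tr[\varsigma(\ln\varsigma-\ln P)].
\label{var}
\end{equation}
For $b=(0,-s)$ take $P=\rho\otimes X/\Tr[XY]$, which is of trace class because
$s>-\beta_R$. Take $\mathcal K=sU^\dagger\min(H_R,n)U$ and let $n\to\infty$. By
monotone or dominated convergence, the left side tends to the CGF at finite
$\Lambda$. With $\varsigma=\rho\otimes\sigma_L\otimes\sigma_R$ the right side
tends to $s\bar Q_R^\sigma-D_L-D_R$. We let $\Lambda\to\infty$ and use
Eqs.~\eqref{D} and \eqref{Qsig} with $\ell=\sqrt t$:
\begin{align}
G\ge{}&s\bar Q_R(T')
-\big[t+O(\sqrt t)\big]\sum_\nu\frac{\pi\delta_\nu^2}{12T_\nu}\nonumber\\
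&-|s|\,|\delta|\,O(\sqrt t).
\label{FRI2}
\end{align}
The constants do not depend on $s$. This proves Eq.~\eqref{FRI}. Conservation
of energy was not used, so $H_S$ may depend on time.

For Eq.~\eqref{Kubo}, set $\delta_\nu=s\,\xi_\nu\sqrt{6T_\nu/\pi}$ and let
$s\to0$ at fixed $t$. The mean heat is differentiable in the temperatures, by
the convergent series of Appendix \ref{ApExp}. The first orders in
Eq.~\eqref{FRI2} cancel, and the second orders give
\begin{equation}
\frac{J_0^2}{2t}\ge\xi\cdot k-\frac{|\xi|^2}2\big[1+O(t^{-1/2})\big]
-|\xi|\,O(t^{-1/2}),
\end{equation}
with $k_\nu=\sqrt{6T_\nu/\pi}\;t^{-1}\partial\bar Q_R/\partial T_\nu$. The
Euclidean norm $|k|$ is the left side of Eq.~\eqref{Kubo}. Maximizing over
$\xi\in\mathbb R^2$ proves that equation.

\section{Lower bound by the ballistic function\label{ApLow}}

Suppose first that $|s|\le|s+A|$, that is, $A(A+2s)\ge0$.

If $s(s+A)\ge0$, then $sA\ge0$ and so $sI_b\ge0$. Equation~\eqref{FRI} with
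$T'=T$ and Eq.~\eqref{mean} give $G\ge-O(\sqrt{t\ln t})$, as required.

If $s(s+A)<0$, then $s$ lies between $0$ and $-A/2$. Choose
$1/T_L'=\beta_L-s$ and $1/T_R'=\beta_R+s$. The new bias $A+2s$ is zero or has
the sign opposite to $s$. Equation~\eqref{mean} at the temperatures $T'$
therefore gives
\begin{equation}
s\bar Q_R(T')\ge\frac{\pi t}{12}\,s\,(T_L'^2-T_R'^2)-O(\sqrt{t\ln t}).
\end{equation}
For $1/T'=1/T\mp s$ one has $\pm sT'^2-(T'-T)^2/T=T'-T$. The terms of order $t$
in Eq.~\eqref{FRI} thus add up to at least
$(\pi t/12)\sum_\nu(T_\nu'-T_\nu)=tF(s)$. This proves Eq.~\eqref{low} for
$|s|\le|s+A|$.

For the remaining $s$ we impose the trial state at the final time. Let
$\rho_{\min}>0$ be the smallest eigenvalue of $\rho$. A star denotes complex
conjugation in the product of a system basis and the occupation number basis.
The Hamiltonian $H^*$ is again of the form \eqref{H}, with the same baths. In
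Eq.~\eqref{var} take
\begin{equation}
\varsigma=U^\dagger\big(d^{-1}1\otimes\sigma_L^*\otimes\sigma_R^*\big)U .
\end{equation}
Then $\varsigma^*$ is the state $d^{-1}1\otimes\sigma_L\otimes\sigma_R$ evolved
forward with $H^*$. Denote the mean heats of that evolution by
$\tilde Q_\nu^\sigma$. Since $\ln\rho\ge\ln\rho_{\min}$, Eq.~\eqref{var} gives
\begin{equation}
G\ge\ln(d\rho_{\min})-\sum_\nu D_\nu-\beta_L\tilde Q_L^\sigma
-(\beta_R+s)\tilde Q_R^\sigma .
\label{back}
\end{equation}
We apply Eqs.~\eqref{D}, \eqref{Qsig} and \eqref{cons} to $H^*$. With
$\hat s=-s-A$ the result is
\begin{equation}
G\ge\hat s\,\tilde Q_R(T')
-\frac{\pi t}{12}\sum_\nu\frac{(T'_\nu-T_\nu)^2}{T_\nu}-O(\sqrt t).
\end{equation}
Equation~\eqref{mean} holds for $H^*$ as well. If $|s|>|s+A|$, then
$|\hat s|<|\hat s+A|$, and the two cases above apply with $\hat s$ in place of
$s$. Since $F(\hat s)=F(s)$, the proof of Eq.~\eqref{low} is complete.

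Finally, let both temperatures equal $1/\beta$. By Eq.~\eqref{CBBid}, $G_S$ is
the CGF at the inverse temperatures $(\beta,\beta-s)$. There Eq.~\eqref{back}
with $\delta_\nu=0$ reads
$G_S\ge\ln(d\rho_{\min})-\beta(\tilde Q_L+\tilde Q_R)$. The right side is
bounded in time by Eq.~\eqref{cons}, which proves Eq.~\eqref{GSeq}.

\begin{thebibliography}{99}
\bibitem{EHM} M. Esposito, U. Harbola, and S. Mukamel, Rev. Mod. Phys.
\textbf{81}, 1665 (2009).
\bibitem{SU} K. Saito and Y. Utsumi, Phys. Rev. B \textbf{78}, 115429 (2008).
\bibitem{AGMT} D. Andrieux, P. Gaspard, T. Monnai, and S. Tasaki, New J. Phys.
\textbf{11}, 043014 (2009).
\bibitem{CBB} J. Cerrillo, M. Buser, and T. Brandes, Phys. Rev. B \textbf{94},
214308 (2016), arXiv:1606.05074.
\bibitem{DeRoeck} W. De Roeck, Rev. Math. Phys. \textbf{21}, 549 (2009).
\bibitem{BBJPP} T. Benoist, L. Bruneau, V. Jak\v{s}i\'c, A. Panati, and C.-A.
Pillet, arXiv:2411.14841.
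\bibitem{BPP} T. Benoist, A. Panati, and Y. Pautrat, J. Stat. Phys.
\textbf{178}, 893 (2020).
\bibitem{SD} K. Saito and A. Dhar, Phys. Rev. Lett. \textbf{99}, 180601 (2007).
\bibitem{PGC} G. Pellitteri, V. Giovannetti, and V. Cavina, arXiv:2602.21190.
\bibitem{BD} D. Bernard and B. Doyon, J. Phys. A \textbf{45}, 362001 (2012).
\bibitem{NS} L. Nicolin and D. Segal, J. Chem. Phys. \textbf{135}, 164106
(2011).
\bibitem{ADM} E. Aurell, B. Donvil, and K. Mallick, arXiv:1911.00427.
\bibitem{Popovic} M. Popovic, M. T. Mitchison, A. Strathearn, B. W. Lovett, J.
Goold, and P. R. Eastham, PRX Quantum \textbf{2}, 020338 (2021).
\bibitem{Pendry} J. B. Pendry, J. Phys. A \textbf{16}, 2161 (1983).
\bibitem{TS} E. Taylor and D. Segal, Phys. Rev. Lett. \textbf{114}, 220401
(2015).
\bibitem{MPR} M. Meineri, J. Penedones, and A. Rousset, arXiv:1904.10974.
\bibitem{Tesser} L. Tesser and J. Splettstoesser, Phys. Rev. Lett.
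\textbf{132}, 186304 (2024).
\bibitem{BS} K. Brandner and K. Saito, arXiv:2507.01214.
\bibitem{Blasi} G. Blasi, R. L\'opez, M. Moskalets, and S. Ryu,
arXiv:2611.27884.
\bibitem{DS} A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA
\textbf{117}, 6430 (2020).
\bibitem{GuLiu} J. Gu and K. Liu, arXiv:2605.03340.
\bibitem{BPR} T. Benoist, A. Panati, and R. Raqu\'epas, Ann. Henri Poincar\'e
\textbf{20}, 631 (2019).
\bibitem{GLM} K. Gaw\c{e}dzki, E. Langmann, and P. Moosavi, J. Stat. Phys.
\textbf{172}, 353 (2018), arXiv:1712.00141.
\bibitem{MSHP} F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys.
Rev. Lett. \textbf{118}, 100401 (2017).
\bibitem{KT} A. Kato and Y. Tanimura, J. Chem. Phys. \textbf{145}, 224105
(2016).
\bibitem{Segal} G. Segal, Commun. Math. Phys. \textbf{80}, 301 (1981).
\bibitem{FH} C. J. Fewster and S. Hollands, Rev. Math. Phys. \textbf{17}, 577
(2005).
\bibitem{Ruskai} M. B. Ruskai, Commun. Math. Phys. \textbf{26}, 280 (1972).
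\bibitem{Petz} D. Petz, Commun. Math. Phys. \textbf{114}, 345 (1988).
\end{thebibliography}

\end{document}
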